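\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defi}[thm]{Definition}
\newcommand{\real}{\mathbb{R}}
\newcommand{\integer}{\mathbb{Z}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\cls}{\mathcal{C}}

\begin{document}
\title{Graphic and transversal matroids are not Ehrhart positive}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ehrhart polynomials of matroid base polytopes can have negative coefficients, but positivity has been established for several classes of matroids, most recently for positroids. We prove that it fails for graphic matroids and for transversal matroids. For every $\varepsilon>0$, each of these classes contains a matroid whose Ehrhart polynomial takes a negative value in $(0,\varepsilon)$. The graph can be chosen to be $2$-connected, of treewidth at most five and of arbitrarily large girth.

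The proof regards the number of summands in a dilation as a real parameter, a step with a parallel in the construction of cumulants by Hasebe and Saigo. Non-negativity near the origin forces a maximum principle for a generating function, and this forces certain constant terms to grow polynomially. We give families of matroids for which they grow exponentially.
\end{abstract}

\maketitle

\section{Introduction}
The number of lattice points in the $N$-th dilate of a lattice polytope is a polynomial in $N$, called the Ehrhart polynomial. Its values at natural numbers are positive, but its coefficients need not be. Base polytopes of matroids have been a main testing ground for this question. De Loera, Haws and K\"oppe conjectured in \cite{D-H-K} that their Ehrhart coefficients are always positive. Ferroni disproved the conjecture in \cite{Fer2} by means of sparse paving matroids with very many circuit-hyperplanes. Since then the problem has been to decide for which classes of matroids the conjecture survives.

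We recall the notions needed to state the result, and refer to \cite{Oxl} for matroid theory. For $x\in\real^E$ and $A\subset E$ we write $x(A)=\sum_{e\in A}x_e$.

\begin{defi}
Let $M$ be a matroid on a finite set $E$ with rank function $r$. \\
(1) The base polytope $P(M)$ is the convex hull of the indicator vectors of the bases. Equivalently,
\[
P(M)=\{x\in\real^E: x(A)\leq r(A) \text{ for all } A\subset E,~ x(E)=r(E)\}.
\]
(2) The Ehrhart polynomial of $P(M)$ is denoted by $i_M(t)$. The matroid is Ehrhart positive if $i_M$ has no negative coefficient. \\
(3) $M$ is graphic if $E$ is the edge set of a graph and the independent sets are the forests. For a connected graph, $P(M)$ is the spanning tree polytope. \\
(4) $M$ is transversal if its independent sets are the partial transversals of a family of subsets of $E$.
\end{defi}

Much is known on the positive side. The linear coefficient is non-negative for every matroid \cite{C-L, J-R}. Ehrhart positivity was proved for uniform matroids by Ferroni \cite{Fer1}, and for matroids of rank two by Ferroni, Jochemko and Schr\"oter \cite{F-J-S}, who conjectured it for all positroids. Ferroni, Morales and Panova proved it for lattice path matroids \cite{F-M-P2}. Li and Shao proved it for series-parallel matroids \cite{L-S1}, and then for all positroids and polypositroids \cite{L-S2}.

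Series-parallel matroids are graphic, and lattice path matroids are transversal. These two larger classes are the classical sources of matroids, and as far as we know the question was undecided for both. In this paper we answer it in the negative. We prove that, for every $\varepsilon>0$, there are a transversal matroid (Theorem \ref{transversal}) and a graphic matroid (Theorem \ref{graphic}) whose Ehrhart polynomials take negative values in $(0,\varepsilon)$. It follows that Ehrhart positivity also fails for cographic matroids, for regular matroids, for gammoids and for the matroids representable over any given field.

One step of our proof parallels the construction of cumulants by Hasebe and Saigo \cite{H-S}. They consider a sum $N.X$ of $N$ independent copies of a non-commutative random variable. Its moments are polynomials in $N$, so that $N$ may be replaced by a real number $t$. The coefficient of $N$ is the cumulant, and it generates a formal semigroup with parameter $t$. For non-integral $t$ this semigroup need not be positive. We use a similar semigroup for sums of $N$ bases of a matroid. An estimate for the generator controls the Ehrhart polynomial for small real $t$, and it is there that we find the failure of positivity. Linear coefficients were used in \cite{F-M-P1} to prove positivity for order polynomials, and series-parallel extensions were used in \cite{L-S1} to prove it for matroids. Here both serve the opposite purpose.

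We compare three properties of a class $\cls$ of matroids. The last two are made precise in Definitions \ref{defMP} and \ref{defPG}.
\begin{itemize}
\item[(NN)] Non-negativity: There is $\varepsilon>0$ such that $i_M(t)\geq0$ for all $M\in\cls$ and all $0<t<\varepsilon$.
\item[(MP)] Maximum principle: For small $t>0$, the generating function which records one coordinate of the lattice points attains its maximum modulus on $[0,1]$ at the end point $1$.
\item[(PG)] Polynomial growth: If a bounded number of coordinates of the lattice points are prescribed, then each coefficient of the resulting counting polynomial is polynomially bounded in the size of the matroid.
\end{itemize}
Ehrhart positivity implies (NN). We show that (NN) implies (MP), and that (MP) implies (PG), for every class closed under deletion and under the series operations. Thus we never have to determine the sign of a coefficient. It is enough to find one quantity of exponential size.

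Section \ref{secdot} extends the number of lattice points to a polynomial in an arbitrary set function. In Section \ref{secgen} we introduce the generating function and the generator, and prove that (NN) implies (MP). In Section \ref{secpin} we prove that (MP) implies (PG).

Then we show that (PG) fails for transversal matroids in Section \ref{sectrans} and for graphic matroids in Section \ref{secgraph}. Two prescribed coordinates suffice in the first case. In the second we use three, and the exponentially large quantity is a number of pairs of disjoint paths.

\section{Dot operation}\label{secdot}
Let $E$ be a non-empty finite set and let $\delta_e$ $(e\in E)$ be the unit vectors of $\real^E$. A set function will mean a map $h:2^E\to\integer$ with $h(\emptyset)=0$. For an ordering $\sigma=(\sigma_1,\cdots,\sigma_n)$ of $E$ we put
\[
v_\sigma(h)=\sum_{j=1}^n\big(h(\{\sigma_1,\cdots,\sigma_j\})-h(\{\sigma_1,\cdots,\sigma_{j-1}\})\big)\delta_{\sigma_j}.
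\]
This vector is linear in $h$. If $h$ is submodular, we put
\[
P(h)=\{x\in\real^E: x(A)\leq h(A) \text{ for all } A,~ x(E)=h(E)\},\qquad B(h)=P(h)\cap\integer^E.
\]
We use the following facts from the theory of polymatroids \cite[Chapters 44 and 46]{Sch}. The polytope $P(h)$ is the convex hull of the vectors $v_\sigma(h)$. For submodular set functions $h$ and $h'$ we have $P(h+h')=P(h)+P(h')$ and
\begin{equation}\label{intsum}
B(h+h')=B(h)+B(h').
\end{equation}

\begin{defi}
For a polytope $P$ and an integer $N\geq0$, the dot operation is the Minkowski sum $N.P=P+\cdots+P$ of $N$ copies, with $0.P=\{0\}$.
\end{defi}

The polytope $N.P$ is the $N$-th dilate of $P$, and the notation follows \cite{H-S}. By (\ref{intsum}), $i_M(N)=|B(Nr)|$ is the number of distinct sums of $N$ bases. We need to extend this count to set functions which are not submodular. Fix distinct real numbers $\lambda_e$ $(e\in E)$. For any set function $h$, let $\chi(h)$ be the constant term of the Laurent expansion at $s=0$ of
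\begin{equation}\label{brion}
\sum_\sigma\frac{\exp\big(s\langle\lambda,v_\sigma(h)\rangle\big)}{\prod_{j=1}^{n-1}\big(1-\exp(s\lambda_{\sigma_{j+1}}-s\lambda_{\sigma_j})\big)}.
\end{equation}

\begin{prop}\label{chi}
$\chi(h)$ is a polynomial of degree at most $|E|-1$ in the values of $h$. If $h$ is submodular, then $\chi(h)=|B(h)|$.
\end{prop}
\begin{proof}
The first claim holds because each term of (\ref{brion}) has a pole of order $n-1$. Let $h$ be submodular and put $\rho(A)=|A|\,|E\setminus A|$. For $N\geq1$ the polytope $P(h+N\rho)$ has the distinct vertices $v_\sigma(h+N\rho)$. The tangent cone at such a vertex is unimodular, with generators $\delta_{\sigma_{j+1}}-\delta_{\sigma_j}$. Brion's theorem \cite{Bri} states that the sum of $\exp(s\langle\lambda,x\rangle)$ over the lattice points of a lattice polytope is the sum of the corresponding rational functions of its vertex cones. Hence $\chi(h+N\rho)=|B(h+N\rho)|$ for $N\geq1$.

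By McMullen's theorem \cite{McM}, the number of lattice points of $P(h)+N.P(\rho)$ is a polynomial in $N$ for $N\geq0$. The equality therefore holds also for $N=0$.
\end{proof}

For non-empty $F,D\subset E$ we define set functions
\[
u_F(A)=\ind[F\subset A],\qquad w_D(A)=\ind[D\cap A\neq\emptyset].
\]
Each of the families $\{u_F\}$ and $\{w_D\}$ is a basis of the group of set functions. The functions $-u_F$ and $w_D$ are submodular, with
\begin{equation}\label{simplices}
B(-u_F)=\{-\delta_j:j\in F\},\qquad B(w_D)=\{\delta_j:j\in D\}.
\end{equation}
Let $c$ be an increasing set function with values in $\{0,1\}$ and $c(E)=1$. We write
\begin{equation}\label{expansion}
c=\sum_F\alpha(F)u_F=\sum_D\beta(D)w_D.
\end{equation}
Evaluating these expansions, we obtain for every $X\subset E$
\begin{equation}\label{partial}
\sum_{F\cap X=\emptyset}\alpha(F)=c(E\setminus X),\qquad \sum_{D\cap X=\emptyset}\beta(D)=1-c(X).
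\end{equation}
Expansions of this kind are familiar from network reliability and from the signed Minkowski decompositions of \cite{A-B-D}. Although $\chi$ is not linear, it respects them.

\begin{lem}\label{linear}
For any set function $h$ and any integer $a$,
\[
\chi(h+ac)=\sum_F\alpha(F)\chi(h+au_F)=\sum_D\beta(D)\chi(h+aw_D).
\]
\end{lem}
\begin{proof}
Fix $\sigma$. The vectors $v_\sigma(c)$ and $v_\sigma(u_F)$ are unit vectors, and $v_\sigma(c)=\sum_F\alpha(F)v_\sigma(u_F)$. We apply the linear map which sends $\delta_e$ to $\exp(sa\lambda_e)$, and obtain
\[
\exp\big(s\langle\lambda,v_\sigma(ac)\rangle\big)=\sum_F\alpha(F)\exp\big(s\langle\lambda,v_\sigma(au_F)\rangle\big).
\]
Substitution in (\ref{brion}) gives the first equality. The second is proved in the same way.
\end{proof}

Next we prescribe some coordinates of the lattice points. Let $M$ be a matroid on $E$. A non-empty set $T\subset E$ is called admissible if it is independent and $r(E\setminus T)=r(E)$. In particular, $\{e\}$ is admissible if and only if $e$ is neither a loop nor a coloop. For $e\in T$ and $A\subset E\setminus T$, we put $c_e(A)=1$ if $e$ lies in the closure of $A$, and $c_e(A)=0$ otherwise. Then $c_e$ is an increasing set function on $E\setminus T$ with $c_e(E\setminus T)=1$.

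\begin{prop}\label{slice}
Let $T$ be admissible, $N\geq0$ and $y\in\{0,\cdots,N\}^T$. The number of lattice points $x\in N.P(M)$ with $x|_T=y$ is $\chi(h)$, where $h$ is the set function on $E\setminus T$ given by
\begin{equation}\label{min}
h(A)=\min_{U\subset T}\big(Nr(A\cup U)-y(U)\big).
\end{equation}
If $y(T)\leq N$, then $h=Nr-\sum_{e\in T}y_ec_e$.
\end{prop}
\begin{proof}
Admissibility gives $h(\emptyset)=0$ and $h(E\setminus T)=Nr(E)-y(T)$. The points in question therefore restrict bijectively to the integer solutions of the system defining $P(h)$. If $U$ and $U'$ attain the minimum for $A$ and $A'$, we can use $U\cup U'$ for $A\cup A'$ and $U\cap U'$ for $A\cap A'$. This shows that $h$ is submodular, so that Proposition \ref{chi} applies.

Assume that $y(T)\leq N$. If $U$ is not contained in the closure of $A$, then $Nr(A\cup U)-y(U)\geq Nr(A)$. Hence the minimum is attained at the set of all elements of $T$ in the closure of $A$.
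\end{proof}

\section{Generating functions}\label{secgen}
We use a variable $p$ together with
\[
z=1-\frac1p,\qquad q=1-p,
\]
so that $p=(1-z)^{-1}$ and $q=-zp$. For a real polynomial $f(x)$ we put $\widehat f=\sum_{x\geq0}f(x)z^x$. The polynomial $\binom{x+k-1}{k-1}$ is sent to $p^k$. Thus $f\mapsto\widehat f$ is an isomorphism from the polynomials of degree less than $n$ onto the space $V_n$ spanned by $p,\cdots,p^n$. We always regard $\widehat f$ as a function of $p$, so that $\widehat f(1)=f(0)$. The coefficient of $z^N$ in a power series $\Phi$ is denoted by $[z^N]\Phi$.

Let $\|\cdot\|$ be the supremum norm on $[0,1]$. We shall often use Markov's inequality \cite[Chapter 5]{B-E}: a polynomial $\Phi$ of degree at most $n$ satisfies
\begin{equation}\label{markov}
\max_I|\Phi'|\leq\frac{2n^2}{|I|}\max_I|\Phi|
\end{equation}
on any compact interval $I$ of length $|I|>0$.

Let $\tau_N$ be the operator on $V_n$ which corresponds to the shift $f(x)\mapsto f(x+N)$. By Vandermonde's identity,
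\begin{equation}\label{shift}
\tau_Np^k=\sum_{j=0}^{k-1}\binom{N+j-1}{j}p^{k-j}.
\end{equation}
This is a polynomial in $N$. We may therefore replace $N$ by $t\in\real$, and then $\tau_{s+t}=\tau_s\tau_t$. The following is the analogue of the cumulant of \cite{H-S}.

\begin{defi}
The generator $K:V_n\to V_n$ is the coefficient of $N$ in $\tau_N$.
\end{defi}

Differentiating the semigroup law gives $\frac{d}{dt}\tau_t=K\tau_t$, that is, $\tau_t=\exp(tK)$.

\begin{prop}\label{generator}
On $V_n$ we have $\|\tau_t\|\leq\exp(4n^2|t|)$ for $t\in\real$, and $\|\tau_{-1}\|\leq5n^2$.
\end{prop}
\begin{proof}
By (\ref{shift}), $Kp^k=\sum_{j=1}^{k-1}p^{k-j}/j$. Hence, for $\Phi\in V_n$,
\[
(K\Phi)(p)=\int_0^1\frac{\Phi(p)-\Phi(u)}{p-u}\,du-\int_0^1\frac{\Phi(u)}{u}\,du.
\]
Since $\Phi(0)=0$, we get $\|K\Phi\|\leq2\|\Phi'\|\leq4n^2\|\Phi\|$, which proves the first estimate. The second follows in the same way from $\tau_{-1}\Phi=\Phi-\Phi/p+\Phi'(0)$.
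\end{proof}

At a non-integral point, a polynomial is recovered from its generating function by an integral.

\begin{lem}\label{integral}
For a polynomial $f$ and $0<t<1$,
\[
f(t)=\frac{\sin\pi t}{\pi}\int_0^1\frac{\widehat f(1)-\widehat f(p)}{p^{1-t}(1-p)^{1+t}}\,dp.
\]
\end{lem}
\begin{proof}
It suffices to take $\widehat f=p^k$. Then the right hand side is
\[
\sum_{j=0}^{k-1}\frac{\sin\pi t}{\pi}\int_0^1p^{t+j-1}(1-p)^{-t}\,dp=\sum_{j=0}^{k-1}\binom{t+j-1}{j}=\binom{t+k-1}{k-1}.\qedhere
\]
\end{proof}

Now let $M$ be a matroid on $n$ elements and let $\{e\}$ be admissible. We define
\[
g(x,t)=\chi(tr-xc_e),\qquad G_{M,e}(p,t)=\sum_{x\geq0}g(x,t)z^x.
\]
Here $g$ is a polynomial in $x$ and $t$ of degree at most $n-2$, and so $G_{M,e}(\cdot,t)\in V_{n-1}$ for every real $t$. For integers $0\leq x\leq N$, the value $g(x,N)$ is the number of lattice points of $N.P(M)$ whose coordinate at $e$ is $x$. In particular,
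\begin{equation}\label{endpoint}
G_{M,e}(1,t)=g(0,t)=i_{M\setminus e}(t).
\end{equation}

We recall two series operations \cite[Sections 5.4 and 7.1]{Oxl}. Take $k$ copies of $M$ whose ground sets pairwise meet only in $e$. The series connection $S_k(M,e)$ is the matroid whose bases are the unions $B_1\cup\cdots\cup B_k$ of pairwise disjoint bases of the copies. Thus $S_1(M,e)=M$. The series extension $M^{(\ell)}$ is obtained by replacing $e$ with a set $L$ of $\ell\geq1$ elements. A basis $B$ of $M$ gives the basis $(B\setminus\{e\})\cup L$ of $M^{(\ell)}$ if $e\in B$, and the bases $B\cup(L\setminus\{l\})$, $l\in L$, if $e\notin B$.

\begin{lem}\label{series}
(1) For every real $t$, we have $i_{S_k(M,e)}(t)=f(t)$, where $f$ is the polynomial with $\widehat f=p\,G_{M,e}(p,t)^k$. \\
(2) Keeping the coordinates outside $L$ and putting $x_e=N-\sum_{l\in L}(N-x_l)$, we obtain a map from the lattice points of $N.P(M^{(\ell)})$ to those of $N.P(M)$. The fibre over $x$ has $\binom{N-x_e+\ell-1}{\ell-1}$ elements.
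\end{lem}
\begin{proof}
(1) Let $x^1,\cdots,x^k\in P(M)$ satisfy $\sum_jx^j_e\leq1$. Each $x^j$ is the mean of a random basis, and these bases can be coupled so that at most one of them contains $e$. Hence $P(S_k(M,e))$ is the image of the set of such tuples under the map which adds up the coordinates at $e$. Moreover $x_e^j$ is an integral affine function of the other coordinates of $x^j$. Therefore
\[
i_{S_k(M,e)}(N)=\sum_{x_1+\cdots+x_k\leq N}~\prod_{j=1}^kg(x_j,N)=[z^N]\,p\,G_{M,e}(p,N)^k.
\]
This is the claim for $t=N$. Both sides of the claim are polynomials in $t$, and so it holds for all $t$.

(2) Let $N=1$. A point of $P(M^{(\ell)})$ satisfies $x_l\leq1$ for $l\in L$ and is mapped into $P(M)$, since this is true for the vertices. Conversely, suppose that a real vector has these two properties. We write its image as the mean of a random basis $B$. When $e\notin B$, we omit $l\in L$ with probability proportional to $1-x_l$. This represents the vector as the mean of a random basis of $M^{(\ell)}$. After dilation, the fibre over $x$ thus consists of the ways of writing $N-x_e$ as a sum of $\ell$ non-negative integers $N-x_l$.
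\end{proof}

\begin{defi}\label{defMP}
A class $\cls$ of matroids is series-closed if it is closed under deletion, series extension and the operations $S_k$. It has the property (MP) if there is $\varepsilon\in(0,1)$ such that
\[
\|G_{M,e}(\cdot,t)\|=|G_{M,e}(1,t)|
\]
for all $M\in\cls$, all admissible $\{e\}$ and all $0<t<\varepsilon$.
\end{defi}

\begin{thm}\label{maximum}
Let $0<t<1$ and assume that $\|G_{M,e}(\cdot,t)\|>|G_{M,e}(1,t)|$. Then $i_{S_k(M,e)}(t)<0$ for all sufficiently large even $k$. Consequently, (NN) implies (MP) for a series-closed class.
\end{thm}
\begin{proof}
We write $G=G_{M,e}(\cdot,t)$ and $\Phi_k=pG^k$. By Lemmas \ref{integral} and \ref{series}(1), $i_{S_k(M,e)}(t)$ has the sign of
\begin{equation}\label{sign}
\int_0^1\frac{\Phi_k(1)-\Phi_k(p)}{p^{1-t}(1-p)^{1+t}}\,dp.
\end{equation}
Choose numbers $|G(1)|<\theta<\theta'<\|G\|$ and $\eta\in(0,1)$ such that $|G|\leq\theta$ on $[1-\eta,1]$. There is an interval $I\subset(0,1-\eta)$ of positive length on which $|G|\geq\theta'$.

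On $[1-\eta,1]$ we have $|\Phi_k'|=O(k\theta^k)$ as $k\to\infty$. This part of (\ref{sign}) is therefore $O(k\theta^k)$. On $[0,1-\eta]$ the term $\Phi_k(1)$ contributes $O(\theta^k)$. If $k$ is even, then $\Phi_k\geq0$ on $[0,1]$. Hence the term $-\Phi_k(p)$ contributes at most its integral over $I$, which is at most $-C(\theta')^k$ with a constant $C>0$. Thus (\ref{sign}) is negative for large even $k$.
\end{proof}

Together with the estimate for the generator, the maximum principle bounds the Ehrhart polynomial near the origin.

\begin{prop}\label{growth}
Let $\cls$ be closed under deletion and satisfy (MP) with a constant $\varepsilon$. If $M\in\cls$ has $n$ elements, $\{e\}$ is admissible and $0<t<\varepsilon$, then
\[
\|G_{M,e}(\cdot,t)\|\leq\exp(4n^3t).
\]
\end{prop}
\begin{proof}
By (MP) and (\ref{endpoint}), the left hand side is $|i_{M\setminus e}(t)|$. It is therefore enough to prove that $|i_M(t)|\leq\exp(4n^3t)$ for every $M\in\cls$ on $n$ elements. We use induction on $n$. If all elements are loops or coloops, then $i_M=1$. Otherwise we choose an admissible $\{e\}$. Lemma \ref{series}(1) with $k=1$ shows that $i_M(t)$ is the value of $\tau_t\big(p\,G_{M,e}(\cdot,t)\big)$ at $p=1$. By Proposition \ref{generator},
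\[
|i_M(t)|\leq\exp(4n^2t)\,\|G_{M,e}(\cdot,t)\|=\exp(4n^2t)\,|i_{M\setminus e}(t)|,
\]
and the induction is complete.
\end{proof}

\section{Polynomial growth}\label{secpin}
Fix integers $k\geq0$ and $a_1,\cdots,a_k,b\geq0$ with $a_1+\cdots+a_k\leq b$. A marked matroid is a matroid $M$ with distinct elements $e_0,\cdots,e_k$ which form an admissible set $T$. We abbreviate $c_{e_i}$ to $c_i$ and define the pinned polynomial
\[
W_M(t)=\chi\Big(tr-(t-b)c_0-\sum_{i=1}^ka_ic_i\Big),
\]
where $\chi$ is taken on $E\setminus T$. By Proposition \ref{slice}, for $N\geq b$ the value $W_M(N)$ is the number of lattice points of $N.P(M)$ with
\[
x_{e_0}=N-b,\qquad x_{e_i}=a_i\quad(1\leq i\leq k).
\]
The constant term no longer counts lattice points. It is given by
\begin{equation}\label{constant}
W_M(0)=\chi\Big(bc_0-\sum_{i=1}^ka_ic_i\Big).
\end{equation}

\begin{defi}\label{defPG}
A family of polynomials in $t$, indexed by marked matroids, is tame if for every $d\geq0$ there is a constant $C$ such that the coefficient of $t^d$ has modulus at most $Cn^C$. Here $n$ is the number of elements of the matroid. A class $\cls$ has the property (PG) if the family $\{W_M\}$, taken over all markings of all $M\in\cls$, is tame for every choice of $k,a_1,\cdots,a_k,b$.
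\end{defi}

Proposition \ref{growth} will take care of the element $e_0$. Each further element is replaced by $\ell$ elements in series, and the prescribed coordinate is read off from the dependence on $\ell$. For this we need an interpolation lemma. The argument goes back to Ehlich and Zeller \cite{E-Z}; it is applied to rational functions of a large parameter in \cite{C-G-T-H}. We write $(\ell)_j=\ell(\ell+1)\cdots(\ell+j-1)$.

\begin{lem}\label{interpolation}
Let $\nu\geq1$ and $R(\ell)=\sum_{j=0}^\nu\rho_j/(\ell)_j$ with real $\rho_j$. If $|R(\ell)|\leq H$ for all integers $4\nu^2\leq\ell\leq16\nu^4$, then $|\rho_j|\leq4H(16\nu^4)^j$ for all $j$.
\end{lem}
\begin{proof}
We put $\ell_0=4\nu^2$ and $I=[0,1/\ell_0]$. The function
\[
\Pi(y)=R(1/y)\prod_{i=0}^{\nu-1}(1+iy)=\sum_{j=0}^\nu\rho_jy^j\prod_{i=j}^{\nu-1}(1+iy)
\]
is a polynomial of degree at most $\nu$. On $I$ we have $\prod_{i=0}^{\nu-1}(1+iy)\leq\exp(1/8)\leq2$, so that $|\Pi(1/\ell)|\leq2H$ for $\ell_0\leq\ell\leq\ell_0^2$. Every point of $I$ is within distance $\ell_0^{-2}$ of one of these points $1/\ell$. By (\ref{markov}),
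\[
\max_I|\Pi|\leq2H+\ell_0^{-2}\cdot2\nu^2\ell_0\max_I|\Pi|=2H+\frac12\max_I|\Pi|.
\]
Hence $\max_I|\Pi|\leq4H$. Repeated use of (\ref{markov}) shows that the coefficient of $y^j$ in $\Pi$ has modulus at most $4H(8\nu^4)^j$. This coefficient differs from $\rho_j$ by at most $\sum_{i<j}|\rho_i|\nu^{2(j-i)}$. The claim follows by induction on $j$.
\end{proof}

\begin{thm}\label{tame}
For a series-closed class, (MP) implies (PG).
\end{thm}
\begin{proof}
We use induction on $k$. Constants may depend on the class, on $k,a_1,\cdots,a_k,b$ and on the degree of the coefficient considered, but not on the marked matroid.

Let $k=0$. Then $W_M(t)=g(t-b,t)$ is the value of $\tau_{-1}^b\tau_tG_{M,e_0}(\cdot,t)$ at $p=1$. Propositions \ref{generator} and \ref{growth} give
\[
|W_M(t)|\leq(5n^2)^b\exp(8)\qquad(0\leq t\leq\varepsilon n^{-3}).
\]
Since $W_M$ has degree at most $n$, repeated use of (\ref{markov}) on this interval shows that $\{W_M\}$ is tame.

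Let $k\geq1$. We put $e=e_k$ and $J=2b+1$. For large integers $N$ and $0\leq x\leq N$, let $f(x,N)$ be the number of lattice points of $N.P(M)$ with
\[
x_{e_0}=N-b,\qquad x_{e_i}=a_i\quad(1\leq i<k),\qquad x_e=x.
\]
Then $f(x,N)=\chi(h)$ with $h$ as in (\ref{min}). Two of the expressions under the minimum in (\ref{min}) differ by $jN+j'x+\kappa$, where $j\in\integer$, $j'\in\{0,\pm1\}$ and $|\kappa|\leq2b$, and these three numbers do not depend on $x$ or $N$. On the range $J\leq x\leq N-J$ the sign of such a difference is constant. Thus $h$ is an affine function of $(x,N)$ there, and $f(x,N)=\varphi(x,N)$ for a polynomial $\varphi$ of degree less than $n$. Similarly, for each fixed $x<J$, there is a polynomial $f_x$ with $f(x,N)=f_x(N)$ for large $N$. We have $a_k<J$ and $f_{a_k}=W_M$.

We collect these polynomials in the series
\[
\Phi(z,t)=\sum_{0\leq x<J}f_x(t)z^x+\sum_{x\geq J}\varphi(x,t)z^x.
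\]
It differs from $\sum_{x\geq0}\varphi(x,t)z^x$ by a polynomial in $z$ of degree less than $J$. Hence $p^J\Phi$ is a polynomial in $p$ of degree at most $\nu:=n+J$, and we can write
\begin{equation}\label{psi}
p^J\Phi(z,t)=\sum_{j=0}^\nu\Psi_j(t)q^j
\end{equation}
with polynomials $\Psi_j$. We show that $\Psi_j$ is tame for every fixed $j$.

Let $M^{(\ell)}$ be the series extension at $e$. The elements $e_0,\cdots,e_{k-1}$ form an admissible set in $M^{(\ell)}$. Let $W_\ell$ be the corresponding pinned polynomial, with parameters $a_1,\cdots,a_{k-1},b$. By the induction hypothesis, each fixed coefficient of $W_\ell$ is at most $C(n+\ell)^C$ in modulus. By Lemma \ref{series}(2),
\[
W_\ell(N)=[z^N]\,p^\ell\sum_{x=0}^Nf(x,N)z^x.
\]
A finite difference in $\ell$ removes the values $x>N-J$. Indeed, we have $\sum_i(-1)^{J-i}\binom Jip^{\ell+i}=z^Jp^{\ell+J}$, and hence
\[
\sum_{i=0}^J(-1)^{J-i}\binom JiW_{\ell+i}(N)=[z^{N-J}]\,p^{\ell+J}\Phi(z,N)
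\]
for large $N$. From $q=-zp$ we obtain, for integers $s\geq0$,
\[
[z^s]\,p^\ell q^j=\binom{s+\ell-1}{\ell-1}\frac{(-s)_j}{(\ell)_j}.
\]
We substitute (\ref{psi}) and replace $N$ by $t$. This gives the polynomial identity
\begin{equation}\label{difference}
\sum_{i=0}^J(-1)^{J-i}\binom JiW_{\ell+i}(t)=\binom{t-J+\ell-1}{\ell-1}\sum_{j=0}^\nu\frac{\Psi_j(t)\,(J-t)_j}{(\ell)_j}.
\end{equation}

For $\ell>J$ the binomial coefficient on the right hand side equals
\[
\pm\,t\,\frac{(J-1)!\,(\ell-1-J)!}{(\ell-1)!}\prod_{\substack{-J<i<\ell-J\\ i\neq0}}\Big(1+\frac ti\Big).
\]
The quotient of factorials is at least $\ell^{-J}$. The coefficient of $t^d$ in the reciprocal of the product has modulus at most $\ell^d$. We can therefore divide (\ref{difference}) by the binomial coefficient. We find that, for fixed $d$, the coefficient of $t^d$ in the last sum of (\ref{difference}) is at most $C(n+\ell)^C$ in modulus, with a new constant $C$.

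This coefficient is a function of $\ell$ of the form considered in Lemma \ref{interpolation}, and the lemma only uses $\ell\leq16\nu^4$. Hence $\Psi_j(t)(J-t)_j$ is tame for each fixed $j$. The polynomial $(J-t)_j$ does not depend on $M$ and does not vanish at $0$. Thus $\Psi_j$ is tame. Finally, (\ref{psi}) gives
\[
W_M(t)=[z^{a_k}]\,\Phi(z,t)=\sum_{j=0}^{a_k}\Psi_j(t)\,[z^{a_k}]\big((-z)^j(1-z)^{J-j}\big).
\]
This is a fixed linear combination of tame families, and so it is tame.
\end{proof}

Theorems \ref{maximum} and \ref{tame} combine into the criterion which we use in the rest of the paper.

\begin{cor}\label{criterion}
Let $\cls$ be series-closed. Assume that, for some fixed $k,a_1,\cdots,a_k,b$, the constant terms (\ref{constant}) of the marked matroids in $\cls$ are not bounded in modulus by any polynomial in the number of elements. Then for every $\varepsilon>0$ there are $M\in\cls$ and $t\in(0,\varepsilon)$ with $i_M(t)<0$.
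\end{cor}

\section{Transversal matroids}\label{sectrans}
Transversal matroids form a series-closed class. For a deletion, we remove the element from the sets of a presentation. For a series extension of $e$ by one new element $e'$, we add the set $\{e,e'\}$. For $S_k(M,e)$, we join presentations of the $k$ copies into one family. Its partial transversals are the unions of independent sets of the copies. Since $e$ is not a coloop, the maximal ones are the unions of pairwise disjoint bases.

For $m\geq1$ we take pairwise disjoint three-element sets $X_{ij}$ $(1\leq i\leq m,~1\leq j\leq3)$ and two further elements $e_0,e_1$. We put $X_i=X_{i1}\cup X_{i2}\cup X_{i3}$. Let $M_m$ be the transversal matroid on these $9m+2$ elements presented by the $4m$ sets
\[
X_i\cup\{e_0,e_1\},\qquad (X_i\setminus X_{ij})\cup\{e_0\}\qquad(1\leq i\leq m,~1\leq j\leq3).
\]

\begin{prop}\label{twopins}
The set $\{e_0,e_1\}$ is admissible in $M_m$. For $k=1$ and $a_1=b=1$, we have $W_{M_m}(0)=(-2)^m$.
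\end{prop}
\begin{proof}
Each $X_{ij}$ lies in three of the four sets with index $i$ and is disjoint from the fourth. For different $j$ the omitted sets are different. By Hall's theorem, every four-element subset of $X_i$ is independent. Thus $M_m\setminus\{e_0,e_1\}$ is a direct sum of $m$ uniform matroids $U_{4,9}$ and has full rank $4m$. Clearly $\{e_0,e_1\}$ is independent, and so it is admissible.

Let $A\subset\bigcup_iX_i$ and $A_i=A\cap X_i$. Since $e_0$ belongs to every set of the presentation,
\[
c_0(A)=\prod_{i=1}^m\ind\big[|A_i|\geq4\big].
\]
The element $e_1$ raises the rank of $A$ if and only if, for some $i$, the set $A_i\cup\{e_1\}$ can be matched into the four sets with index $i$. By Hall's theorem again, this happens exactly when $|A_i|\leq3$ and $A_i$ is none of $X_{i1},X_{i2},X_{i3}$. Hence $c_1(A)=\prod_ic^{(i)}(A_i)$, where $c^{(i)}(A_i)=1$ if $|A_i|\geq4$ or $A_i$ is one of the $X_{ij}$, and $c^{(i)}(A_i)=0$ otherwise.

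We expand $c_1=\sum\alpha(F)u_F$ and $c_0=\sum\beta(D)w_D$. By (\ref{constant}), Lemma \ref{linear}, (\ref{intsum}) and (\ref{simplices}),
\[
W_{M_m}(0)=\sum_{D,F}\beta(D)\alpha(F)\,\big|\{\delta_i-\delta_j:i\in D,~j\in F\}\big|.
\]
We sum the contributions of the individual vectors. A vector $\delta_i-\delta_j$ with $i\neq j$ contributes a multiple of $\sum_{D\ni i}\beta(D)=c_0(\{i\})=0$. The zero vector occurs if and only if $D\cap F\neq\emptyset$. It follows that
\begin{equation}\label{twosum}
W_{M_m}(0)=\sum_F\alpha(F)c_0(F).
\end{equation}

The coefficients factorize as $\alpha(F)=\prod_i\alpha^{(i)}(F\cap X_i)$, where $\alpha^{(i)}$ belongs to $c^{(i)}$. On the sets with at most three elements, $\alpha^{(i)}$ takes the value $1$ at $X_{i1},X_{i2},X_{i3}$ and vanishes elsewhere. The sum of all values of $\alpha^{(i)}$ is $1$. Its sum over the sets with at least four elements is therefore $-2$, and (\ref{twosum}) equals $(-2)^m$.
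\end{proof}

\begin{exa}
For $m=1$ the value can be checked directly. After we prescribe $x_{e_0}=N-1$ and $x_{e_1}=1$, the other nine coordinates lie in $\{0,\cdots,N\}$ and have sum $3N$. The only further conditions are $x(X_{1j})\leq3N-1$ for $j=1,2,3$, and each of them excludes one point. Thus $W_{M_1}(t)=i_{U_{3,9}}(t)-3$, whose constant term is $-2$.
\end{exa}

Proposition \ref{twopins} and Corollary \ref{criterion} prove our first main result.

\begin{thm}\label{transversal}
For every $\varepsilon>0$ there are a transversal matroid $M$ and $t\in(0,\varepsilon)$ such that $i_M(t)<0$. In particular, $M$ is not Ehrhart positive.
\end{thm}

\section{Graphic matroids}\label{secgraph}
In a graphic matroid, $c_i(A)=1$ means that the edges of $A$ connect the two ends of $e_i$. The sum (\ref{twosum}) is then of no use. The sets $F$ which occur in it are connected, so that $c_0(F)$ only records whether $F$ passes through two given vertices, and (\ref{partial}) shows that the sum is bounded. A related degeneracy was found by Panzer \cite{Pan}. For graphs, the first derivative at $-1$ of Speyer's matroid polynomial has a simple description, whereas the second is a subtle invariant. This suggests going one order higher. With three marked edges we meet unions of two connected sets, and we can detect whether they are disjoint.

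Fix an integer $\gamma\geq3$, and let $\cls_\gamma$ be the class of matroids of graphs with girth at least $\gamma$ and treewidth at most five. This class is series-closed. A series extension subdivides an edge. The series connection $S_k$ at an edge $e$ is obtained by taking a cycle of length $k+1$ and replacing $k$ of its edges by copies of the graph with $e$ deleted. It is thus an iterated $2$-sum. These operations and deletion preserve both bounds.

For $m\geq2$ we take $m$ layers $\{\xi_i,\zeta_i\}$, $1\leq i\leq m$, of two vertices each. We join each vertex of the $i$-th layer to each vertex of the $(i+1)$-th layer by a path of length $\gamma$ with new inner vertices. The resulting graph is called the tube. Let $\Gamma_m$ be the tube together with the three edges
\[
e_0=\xi_1\zeta_1,\qquad e_1=\xi_1\xi_m,\qquad e_2=\zeta_1\zeta_m.
\]
It has $n=4\gamma(m-1)+3$ edges. The three marked edges form a path and the tube is connected, so that $T=\{e_0,e_1,e_2\}$ is admissible. Every cycle contains one of the paths of length $\gamma$. If we ignore the subdivisions, the unions of two consecutive layers with the last layer are the bags of a path decomposition of width at most five. Hence the matroid of $\Gamma_m$ belongs to $\cls_\gamma$.

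\begin{prop}\label{threepins}
For $k=2$, $a_1=a_2=1$ and $b=2$, we have
\[
W_{\Gamma_m}(0)=2^{m-2}+O(n^4),
\]
with an absolute implied constant.
\end{prop}
\begin{proof}
Let $E'$ be the edge set of the tube. On $E'$ we expand
\[
c_0=\sum_D\beta(D)w_D,\qquad c_1=\sum_F\alpha_1(F)u_F,\qquad c_2=\sum_{F'}\alpha_2(F')u_{F'}.
\]
We have $c_1=1-\prod_Q(1-u_Q)$, where $Q$ runs over the paths from $\xi_1$ to $\xi_m$ in the tube, and $u_Qu_{Q'}=u_{Q\cup Q'}$. Therefore $\alpha_1(F)\neq0$ only if $F$ is a union of such paths, and $\alpha_1(F)=1$ if $F$ is a single path. The same holds for $\alpha_2$ and the paths from $\zeta_1$ to $\zeta_m$. We only consider such $F$ and $F'$ below. In particular, $F$ is connected and contains $\xi_1$, and $F'$ is connected and contains $\zeta_1$.

For a condition $\mathcal{A}$ on $(D,F,F')$ we write
\[
\langle\mathcal{A}\rangle=\sum_{D,F,F'}\beta(D)\alpha_1(F)\alpha_2(F')\,\ind[\mathcal{A}].
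\]
By (\ref{constant}), Lemma \ref{linear}, (\ref{intsum}) and (\ref{simplices}),
\begin{equation}\label{threesum}
W_{\Gamma_m}(0)=\sum_x\langle\mathcal{A}_x\rangle.
\end{equation}
Here $\mathcal{A}_x$ is the condition that $x=\delta_i+\delta_{i'}-\delta_j-\delta_{j'}$ for some $i,i'\in D$, $j\in F$ and $j'\in F'$. There are at most $n^4$ vectors $x$ to consider.

We call a condition elementary if it has the form
\begin{equation}\label{elementary}
D\cap(X\cup Z)=\emptyset,\qquad F\cap Y=\emptyset,\qquad F'\cap Y'=\emptyset,
\end{equation}
where $X,Y,Y'\subset E'$ are fixed and $Z$ is one of $\emptyset$, $F$, $F'$. We claim that $\langle\mathcal{A}\rangle\in\{0,1\}$ for every elementary condition $\mathcal{A}$. For $Z=\emptyset$ this is immediate from (\ref{partial}). Let $Z=F$. By (\ref{partial}), the summation over $D$ produces the factor $1-c_0(X\cup F)$. Let $Y''$ be the set of edges of the tube which are incident with a vertex connected to $\zeta_1$ by $X$, including $\zeta_1$ itself. Since $F$ is connected and contains $\xi_1$, we have
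\[
1-c_0(X\cup F)=\ind[F\cap Y''=\emptyset].
\]
By (\ref{partial}) again, $\langle\mathcal{A}\rangle=c_1\big(E'\setminus(Y\cup Y'')\big)\,c_2(E'\setminus Y')$. The case $Z=F'$ is symmetric, and the claim is proved.

We now evaluate the terms of (\ref{threesum}) according to the $\ell^1$-norm of $x$, which is $4$, $2$ or $0$.

Suppose that the norm is $4$. Then no cancellation occurs in a representation of $x$. Hence $\mathcal{A}_x$ depends only on which of the at most four elements in the support of $x$ belong to $D$, to $F$ and to $F'$. Its indicator is a combination of boundedly many elementary indicators with bounded coefficients. Thus $\langle\mathcal{A}_x\rangle=O(1)$.

Suppose that $x=\delta_i-\delta_j$ with $i\neq j$. Then $\mathcal{A}_x$ holds if and only if $i\in D$ and at least one of the conditions
\[
j\in F'\text{ and }D\cap F\neq\emptyset,\qquad\qquad j\in F\text{ and }D\cap F'\neq\emptyset
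\]
is satisfied. We expand the indicator by inclusion--exclusion. All terms are elementary, except for those which involve both $D\cap F=\emptyset$ and $D\cap F'=\emptyset$. These add up to
\[
-\ind[i\in D]\;\ind[j\in F\cap F']\;\ind[D\cap(F\cup F')=\emptyset].
\]
If $j\in F\cap F'$, then $F\cup F'$ connects $\xi_1$ to $\zeta_1$. The summation over $D$ then gives $c_0(F\cup F')-c_0(F\cup F'\cup\{i\})=0$. Thus again $\langle\mathcal{A}_x\rangle=O(1)$.

Finally, $\mathcal{A}_0$ holds if and only if $D$ meets both $F$ and $F'$. Its indicator is
\[
1-\ind[D\cap F=\emptyset]-\ind[D\cap F'=\emptyset]+\ind[D\cap(F\cup F')=\emptyset].
\]
The first three terms are elementary. By (\ref{partial}), the last one contributes
\begin{equation}\label{disjoint}
\sum_{F,F'}\alpha_1(F)\alpha_2(F')\big(1-c_0(F\cup F')\big).
\end{equation}
The last factor is $1$ if $F$ and $F'$ have no common vertex, and $0$ otherwise. Each of $F$ and $F'$ meets every layer. If they have no common vertex, each of them contains exactly one vertex of every layer, and so each is a single path. Such a pair has weight $1$. It is determined by the choice of the vertex of $F$ in each of the $m-2$ inner layers, and every choice occurs. Hence (\ref{disjoint}) equals $2^{m-2}$.
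\end{proof}

\begin{thm}\label{graphic}
For every $\varepsilon>0$ and every $\gamma\geq3$ there is a $2$-connected simple graph, of girth at least $\gamma$ and treewidth at most five, whose spanning tree polytope has an Ehrhart polynomial taking a negative value in $(0,\varepsilon)$. In particular, its matroid is not Ehrhart positive.
\end{thm}
\begin{proof}
For fixed $\gamma$, the number of edges of $\Gamma_m$ is linear in $m$. By Proposition \ref{threepins} and Corollary \ref{criterion}, there is a graph with the required girth and treewidth whose matroid $M$ satisfies $i_M(t)<0$ for some $t\in(0,\varepsilon)$. The polynomial $i_M$ is the product of the Ehrhart polynomials of the blocks of the graph. One of these factors is negative at $t$. The corresponding block is not a single edge, and so it is $2$-connected.
\end{proof}

\begin{cor}
Each of the classes of graphic, cographic, transversal and cotransversal matroids contains matroids with arbitrarily many negative Ehrhart coefficients.
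\end{cor}
\begin{proof}
Take $M$ as in Theorem \ref{transversal} or \ref{graphic} with $\varepsilon=1$. Since $i_M(0)$ and $i_M(1)$ are positive, $i_M$ has at least two roots in $(0,1)$. The direct sum of $N$ copies of $M$ has the Ehrhart polynomial $i_M^N$, with at least $2N$ positive roots counted with multiplicity. By Descartes' rule of signs, its coefficients change sign at least $2N$ times, so that at least $N$ of them are negative. Dual matroids have the same Ehrhart polynomial.
\end{proof}

\begin{rem}
The proof shows where the counterexamples lie. Theorem \ref{tame} uses only deletions and series extensions, and Theorem \ref{maximum} uses one series connection. Hence the graph can be taken to be a block of a series connection of copies of a subgraph of a subdivision of some $\Gamma_m$. A similar description holds for $M_m$. The argument is indirect, however. It does not tell us which coefficient is negative, and we have not tried to estimate the size of a smallest example.

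Graphs of treewidth at most two are Ehrhart positive by \cite{L-S1}. We do not know what happens for treewidth three or four. The case of planar graphs is also left open. The tube is planar, but our construction closes it up with the edges $e_1$ and $e_2$.
\end{rem}

\begin{thebibliography}{99}
\bibitem{A-B-D} F.\ Ardila, C.\ Benedetti and J.\ Doker, Matroid polytopes and their volumes, Discrete Comput.\ Geom.\ \textbf{43} (2010), 841--854.
\bibitem{B-E} P.\ Borwein and T.\ Erd\'elyi, \textit{Polynomials and Polynomial Inequalities}, Graduate Texts in Math., vol.\ 161, Springer, 1995.
\bibitem{Bri} M.\ Brion, Points entiers dans les poly\`edres convexes, Ann.\ Sci.\ \'Ecole Norm.\ Sup.\ \textbf{21} (1988), 653--663.
\bibitem{C-L} F.\ Castillo and F.\ Liu, On the Todd class of the permutohedral variety, arXiv:1909.09127.
\bibitem{C-G-T-H} C.-F.\ Chen, J.\ Garza-Vargas, J.A.\ Tropp and R.\ van Handel, A new approach to strong convergence, arXiv:2405.16026.
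\bibitem{D-H-K} J.A.\ De Loera, D.C.\ Haws and M.\ K\"oppe, Ehrhart polynomials of matroid polytopes and polymatroids, Discrete Comput.\ Geom.\ \textbf{42} (2009), 670--702.
\bibitem{E-Z} H.\ Ehlich and K.\ Zeller, Schwankung von Polynomen zwischen Gitterpunkten, Math.\ Z.\ \textbf{86} (1964), 41--44.
\bibitem{Fer1} L.\ Ferroni, Hypersimplices are Ehrhart positive, J.\ Combin.\ Theory Ser.\ A \textbf{178} (2021), 105365.
\bibitem{Fer2} L.\ Ferroni, Matroids are not Ehrhart positive, Adv.\ Math.\ \textbf{402} (2022), 108337.
\bibitem{F-J-S} L.\ Ferroni, K.\ Jochemko and B.\ Schr\"oter, Ehrhart polynomials of rank two matroids, Adv.\ in Appl.\ Math.\ \textbf{141} (2022), 102410.
\bibitem{F-M-P1} L.\ Ferroni, A.H.\ Morales and G.\ Panova, Skew shapes, Ehrhart positivity and beyond, arXiv:2503.16403.
\bibitem{F-M-P2} L.\ Ferroni, A.H.\ Morales and G.\ Panova, Ehrhart positivity for lattice path matroids, arXiv:2605.22673.
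\bibitem{H-S} T.\ Hasebe and H.\ Saigo, Joint cumulants for natural independence, arXiv:1005.3900.
\bibitem{J-R} K.\ Jochemko and M.\ Ravichandran, Generalized permutahedra: Minkowski linear functionals and Ehrhart positivity, arXiv:1909.08448.
\bibitem{L-S1} Y.\ Li and S.\ Shao, Series-parallel extensions and Ehrhart positivity, arXiv:2610.03122.
\bibitem{L-S2} Y.\ Li and S.\ Shao, Polypositroids are Ehrhart positive, arXiv:2611.36392.
\bibitem{McM} P.\ McMullen, Valuations and Euler-type relations on certain classes of convex polytopes, Proc.\ London Math.\ Soc.\ \textbf{35} (1977), 113--135.
\bibitem{Oxl} J.\ Oxley, \textit{Matroid Theory}, second edition, Oxford Univ.\ Press, 2011.
\bibitem{Pan} E.\ Panzer, Graph theoretic properties of Speyer's matroid polynomial $g_M(t)$, preprint, 2025.
\bibitem{Sch} A.\ Schrijver, \textit{Combinatorial Optimization: Polyhedra and Efficiency}, Springer, 2003.
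\end{thebibliography}
\end{document}
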